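# Characterizing When Liquid Democracy Tracks the Truth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic model of liquid democracy of Berinsky et al. (2025), a voter's competence determines how likely they are to delegate, and to whom. Those authors proved *do no harm* and *positive gain* for three families of delegation models and asked for a characterization. We relate both properties to a Markov chain on competencies and obtain necessary and sufficient conditions in three settings. The first covers every model with bounded weights and delegation probabilities bounded away from one, provided mean competence is not exactly $1/2$. The second covers every model with continuous positive weights, with no restriction on the delegation probabilities or the mean. The third covers all monotone models, a class containing the three known families, for which we show that there are exactly two obstructions to do no harm. Without monotonicity, deciding do no harm is coNP-hard.

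**Keywords:** liquid democracy, random graphs, Markov chains, social choice theory

## 1. Introduction

In *liquid democracy*, each voter either casts a ballot or hands their vote to another voter, who may pass it on. When the issue has a correct answer, delegation can move votes toward the well informed. It can also place so many votes in so few hands that the majority becomes unreliable. Kahng et al. (2021) showed that, in the worst case, no local delegation mechanism both improves on direct voting in some instances (*positive gain*) and is asymptotically no worse in all of them (*do no harm*).

Berinsky et al. (2025) replaced the worst case with a random model $M=(q,\varphi)$. Competencies are drawn independently from a distribution $\mathcal D$. A voter of competence $x$ delegates with probability $q(x)$, and picks a voter of competence $y$ with probability proportional to $\varphi(x,y)$. Their Theorems 1–3 establish probabilistic versions of both properties, over all continuous $\mathcal D$, in three cases:

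- *upward delegation:* $q$ is a constant in $(0,1)$ and $\varphi(x,y)=\mathbb 1\{y>x\}$;
- *confidence-based delegation:* $q$ is strictly decreasing and $\varphi\equiv1$;
- *general continuous delegation:* $q$ is a constant in $(0,1)$ and $\varphi$ is positive, continuous, and increasing in $y$.

They remark, without a proof, that the third case extends to decreasing $q$. They close by proposing a characterization of all models with the two properties, which is the problem we study.

### 1.1. Our Contributions and Techniques

#### 1.1.1. The Delegation Chain

The earlier proofs explore the set of voters who delegate *to* a given voter. We instead follow two votes *forward* and show that they behave like independent copies of a Markov chain on $[0,1]$ (Lemma 1). Let $\mu$ be the mean competence and $\mu^*$ the mean competence at which the chain stops. Consider the criterion

$$\mu<\tfrac12,\quad\text{or}\quad \mu^*>\tfrac12,\quad\text{or}\quad\text{almost surely nobody delegates.}\tag{C}$$

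We assume throughout that $\varphi(x,\cdot)$ is bounded for each $x$, which is automatic if $\varphi$ is continuous or monotone in $y$. Criterion (C) then implies do no harm at $\mathcal D$ for every model. Most of our work concerns the converse.

#### 1.1.2. Delegation Models

**Terminating Delegation.** Section 3 treats models whose chain always stops, including all models with $\sup q<1$. We characterize positive gain, and we characterize do no harm over the continuous distributions with $\mu\ne1/2$. The key step is that $\mu^*$ has no local extrema as a function of $\mathcal D$.

**Diffuse Delegation.** Section 4 treats models whose normalized weights are bounded, including all models with continuous positive $\varphi$. Here (C) is necessary and sufficient for each individual continuous $\mathcal D$, whatever $q$ is. This removes both the constant delegation probability and the monotonicity from the general continuous model, and turns its guarantee into an equivalence.

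**Monotone Delegation.** Section 5 gives a condition on $(q,\varphi)$ alone. A monotone model does no harm if and only if it has neither a *bottleneck* nor a *blind window*. It then has positive gain unless nobody ever delegates. No continuity, positivity, or termination is assumed. Theorems 1–3 of Berinsky et al. and their proposed extension are special cases.

#### 1.1.3. Limits of Characterization

Section 6 shows that deciding do no harm is coNP-hard, even for constant $q$ and nearly constant $\varphi$. Two examples show that (C) is not necessary for all models. Section 7 lists the cases that we leave open.

### 1.2. Related Work

The closest work is that of Berinsky et al. (2025), whose model and definitions we use. Caragiannis and Micha (2019) strengthen the worst-case critique and prove that optimizing delegations is hard. Our hardness result concerns a different problem, that of recognizing harmless models. Chatterjee et al. (2025) identify classes of social networks on which local mechanisms succeed, and Gilbert et al. (2026) study correlated votes. Neither characterizes $(q,\varphi)$-models. Components under upward delegation are related to percolation clusters of random recursive trees, for which sharp estimates are known (Baur 2016, Gu and Yuan 2024). We claim no new rates for component sizes.

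Several of our tools are borrowed. The use of Jensen's inequality in Lemma 1 parallels minorization arguments for particle samplers (Lindsten et al. 2015, Andrieu et al. 2018). Lemma 3 adapts policy improvement (Howard 1960). Lemma 5 combines a contiguity argument in the style of Le Cam (1960) with an idea from the proof of Theorem 3 of Berinsky et al., namely revealing the last delegation on each path at the end. The covariance argument in Section 5 extends their use of the FKG inequality.

## 2. Model

There are $n$ voters, with competencies $p_1,\dots,p_n$ drawn independently from a distribution $\mathcal D$ on $[0,1]$ of mean $\mu=\mu(\mathcal D)$. Given the competencies, the ballots $V_i\sim\mathrm{Bern}(p_i)$ are independent, and $1$ is the correct answer. We write $\mathfrak D^C$ for the class of continuous, that is, atomless, distributions.

**Delegation graphs.** A model consists of Borel functions $q:[0,1]\to[0,1]$ and $\varphi:[0,1]^2\to\mathbb R_{\ge0}$, with each $\varphi(x,\cdot)$ bounded. Independently of the other voters and of the ballots, voter $i$ delegates with probability $q(p_i)$, to a voter $j\ne i$ chosen with probability proportional to $\varphi(p_i,p_j)$. If all these weights vanish, $i$ does not delegate.

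A voter who does not delegate is *direct*. The weight $w_j$ of a direct voter is the number of votes that reach $j$, including their own. All other voters have weight $0$, so votes that enter a cycle are lost.

**Gain of an instance.** Let $X^D=\sum_iV_i$ and $X^F=\sum_jw_jV_j$. Let $\mathrm{acc}^D$ and $\mathrm{acc}^F$ be the probabilities that $X^D>n/2$ and that $X^F>n/2$, conditional on the competencies and the delegation graph. The *gain* is $\mathrm{acc}^F-\mathrm{acc}^D$. Limits are as $n\to\infty$, and limits of random variables are in probability.

**Definition 1 (Probabilistic do no harm).** $M$ *does no harm at* $\mathcal D$ if $\mathbb P[\mathrm{gain}<-\varepsilon]\to0$ for every $\varepsilon>0$. It satisfies do no harm with respect to a class if this holds at every member of the class.

**Definition 2 (Probabilistic positive gain).** $M$ has *positive gain at* $\mathcal D$ if $\mathrm{gain}\to1$. It satisfies positive gain with respect to a class if this holds at some member of the class.

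Since $X^D\sim\mathrm{Bin}(n,\mu)$, the mean of $\mathrm{acc}^D$ tends to $0$, $1/2$, or $1$ according as $\mu$ is below, at, or above $1/2$. Moreover, if $\mathcal D$ is continuous and $\mu\ge1/2$, then for every $\beta>0$ there is $\eta>0$ with

$$\mathbb P[\mathrm{acc}^D\ge\eta]\ge1-\beta\quad\text{for all large }n.\tag{1}$$

Indeed, for a suitable constant $L$, with probability at least $1-\beta$ we have $\sum p_i\ge n/2-L\sqrt n$ and $\sum p_i(1-p_i)\ge n/L$. The Berry–Esseen theorem then gives (1).

**The delegation chain.** Define

$$Z(x)=\int\varphi(x,y)\,\mathcal D(dy),\qquad \bar q(x)=q(x)\mathbb 1\{Z(x)>0\},\qquad k(x,y)=\frac{\varphi(x,y)}{Z(x)},$$

with $k(x,\cdot)=0$ if $Z(x)=0$. Write $Kf(x)=\int f(y)k(x,y)\,\mathcal D(dy)$.

The chain starts at $\xi_0\sim\mathcal D$. From state $x$ it stops with probability $1-\bar q(x)$, and otherwise jumps to a state drawn from $k(x,y)\mathcal D(dy)$. Let $\tau\le\infty$ be the number of jumps, and set

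$$\mu^*=\mu^*(\mathcal D)=\mathbb E[\xi_\tau;\ \tau<\infty].$$

We say that, at $\mathcal D$, the model is

- *terminating* if $\tau<\infty$ almost surely;
- *diffuse* if $k\le\kappa$ holds $\mathcal D\otimes\mathcal D$-almost everywhere, for some constant $\kappa\ge1$;
- *idle* if $\bar q=0$ holds $\mathcal D$-almost everywhere, which is the third alternative in (C).

A voter with $Z(p_i)=0$ almost surely puts zero weight on everyone else. We may therefore give each voter a coin that shows heads with probability $\bar q(p_i)$. A voter delegates exactly when their coin shows heads and they put positive weight on some other voter.

### 2.1. Core Lemma

Fix $t\in\mathbb N\cup\{\infty\}$. The *route* of voter $i$ follows $i$'s vote until it reaches a direct voter or has been passed on $t$ times.

**Lemma 1.** *Let $t$ be finite, or let $t=\infty$ and $M$ be terminating at $\mathcal D$. The instance can be coupled with two independent copies of $(\xi_0,\dots,\xi_{\tau\wedge t})$ so that, with probability at least $1-\Delta_n$, no voter appears twice on the routes of voters 1 and 2, and the competencies along these routes equal the two copies. Here $\Delta_n\to0$. If $M$ is diffuse at $\mathcal D$ and $\mathbb E(\tau\wedge t)^2<\infty$, then $\Delta_n=O(1/n)$.*

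*Proof.* Fix the lengths of two sequences, and list their $m$ entries consecutively as $z=(z_1,\dots,z_m)$. Call a position *inner* if it is not the last of its sequence. Call it *stopped* if it is the last of a sequence with fewer than $t$ jumps. With respect to $\mathcal D^{\otimes m}$, the two copies of the chain have density

$$f(z)=\prod_{s\text{ inner}}\bar q(z_s)k(z_s,z_{s+1})\prod_{s\text{ stopped}}(1-\bar q(z_s)).$$

Suppose that $m<n$ and $f(z)>0$. There are at least $(n-m)^{m-2}$ ways to fill the positions with distinct voters so that the sequences start at voters 1 and 2. Fix one, and condition on these voters having competencies $z$. For inner $s$, let $W_s>0$ be the total weight that the voter in position $s$ puts on all other voters. Then

$$\mathbb EW_s=Z(z_s)\Big(n-m+\sum_{l\ne s}k(z_s,z_l)\Big).$$

The chosen voters form the two routes with probability at least

$$f(z)\,\mathbb E\prod_{s\text{ inner}}\frac{Z(z_s)}{W_s}\ \ge\ f(z)\prod_{s\text{ inner}}\frac{Z(z_s)}{\mathbb EW_s}.$$

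The inequality is Jensen's, applied to the convex function $\prod_sW_s^{-1}$. Summing over the choices of voters, we find that routes without repetition have density at least $r_n(z)f(z)$, where

$$r_n(z)=\prod_{s\text{ inner}}\Big(1+\frac1{n-m}\sum_{l\ne s}k(z_s,z_l)\Big)^{-1}\le1.$$

Set $r_n=0$ for $m\ge n$. The two laws have a common part of density $r_nf$. So the coupling exists with $\Delta_n=\mathbb E[1-r_n]$, the expectation being over the two chains. As $r_n\to1$ pointwise, $\Delta_n\to0$.

In the diffuse case, $1-r_n\le2\kappa m^2/n$ almost surely. For $m\le n/2$ this follows from $1-\prod(1+a_s)^{-1}\le\sum a_s$, and for larger $m$ it is trivial. Taking expectations gives the last claim. ∎

**Lemma 2.** *For every $M$, $\mathcal D$, and $\delta>0$, with probability $1-o(1)$,*

$$\mu^*-\delta\le X^F/n\le\mu^*+\mathbb P[\tau=\infty]+\delta .$$

*If $M$ is terminating at $\mathcal D$, then also $\max_jw_j/n\to0$.*

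*Proof.* Fix a finite $t$. If the route of $i$ has fewer than $t$ steps, let $Y_i^-=Y_i^+$ be the ballot of its last voter. Otherwise let $Y_i^-=0$ and $Y_i^+=1$. Then $\sum Y_i^-\le X^F\le\sum Y_i^+$.

Distinct voters cast conditionally independent ballots. By Lemma 1, $(Y_1^\pm,Y_2^\pm)$ is therefore within total variation distance $\Delta_n$ of an independent pair with common mean $\mu_t^\pm$, where

$$\mu_t^-=\mathbb E[\xi_\tau;\tau<t],\qquad \mu_t^+=\mu_t^-+\mathbb P[\tau\ge t].$$

By exchangeability,

$$\mathbb E\Big(\sum_iY_i^\pm-n\mu_t^\pm\Big)^2\le n+2n^2\Delta_n.\tag{2}$$

Apply Chebyshev's inequality and let $t$ grow. For the last claim, take $t=\infty$. Since $\sum w_j^2$ counts the ordered pairs of votes that reach the same direct voter, $\mathbb E\sum w_j^2\le n+n^2\Delta_n$. ∎

In particular, $\mu^*>1/2$ implies $\mathrm{acc}^F\to1$. Hence, for every model, **(C) implies do no harm at $\mathcal D$, and $\mu<1/2<\mu^*$ implies positive gain at $\mathcal D$.** The lemma also shows that the bound on concentration of power required by the core lemma of Berinsky et al. holds automatically when $\sup q<1$.

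## 3. Terminating Delegation Models

We first consider models that are terminating at every continuous distribution. Every model with $\sup q<1$ is of this kind.

**Theorem 1 (Terminating Delegation Models).** *Let $M$ be terminating at every $\mathcal D\in\mathfrak D^C$.*

*(a) $M$ satisfies positive gain with respect to $\mathfrak D^C$ if and only if some $\mathcal D\in\mathfrak D^C$ has $\mu<1/2<\mu^*$.*

*(b) $M$ satisfies do no harm with respect to $\{\mathcal D\in\mathfrak D^C:\mu\ne1/2\}$ if and only if $\mu^*>1/2$ for every $\mathcal D\in\mathfrak D^C$ with $\mu>1/2$. If this fails, then $\mathrm{gain}\to-1$ at some $\mathcal D\in\mathfrak D^C$.*

Lemma 2 does not decide the outcome when $\mu^*=1/2$. We handle this case by perturbing $\mathcal D$. Let $u(x)=\mathbb E[\xi_\tau;\tau<\infty\mid\xi_0=x]$. Then $\mu^*=\int u\,d\mathcal D$ and

$$u(x)=(1-\bar q(x))x+\bar q(x)Ku(x).\tag{3}$$

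**Lemma 3.** *For a Borel function $g:[0,1]\to[0,1]$ and $0<|\theta|<1$, let $\mathcal D_\theta$ be the distribution proportional to $(1+\theta g)\mathcal D$.*

*(a) As $\theta\to0$, $\mu(\mathcal D_\theta)\to\mu(\mathcal D)$ and $\liminf\mu^*(\mathcal D_\theta)\ge\mu^*(\mathcal D)$.*

*(b) If $\mathcal D$ is continuous, $M$ is terminating at $\mathcal D$ and at $\mathcal D_\theta$, and $g=u$, then $\mu^*(\mathcal D_\theta)-\mu^*(\mathcal D)$ is nonzero and has the sign of $\theta$.*

*Proof.* The two distributions have the same null sets, so they have the same $\bar q$.

(a) The first claim is immediate. The initial law and each jump law under $\mathcal D_\theta$ are at least $1-|\theta|$ times their counterparts under $\mathcal D$. Thus $\mu^*(\mathcal D_\theta)\ge\mathbb E[(1-|\theta|)^{\tau+1}\xi_\tau;\tau<\infty]$, and the right side tends to $\mu^*(\mathcal D)$.

(b) Let $\theta>0$. The jump operator under $\mathcal D_\theta$ satisfies

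$$K_\theta u=Ku+\theta\,\frac{K(u^2)-(Ku)^2}{1+\theta Ku}\ge Ku.$$

So (3) holds with "$\le$" when $K$ is replaced by $K_\theta$. Iterating this $t$ times gives

$$\int u\,d\mathcal D_\theta\le\mathbb E_\theta[\xi_\tau;\tau<t]+\mathbb P_\theta[\tau\ge t].$$

Letting $t\to\infty$, we obtain

$$\mu^*(\mathcal D_\theta)\ge\int u\,d\mathcal D_\theta=\mu^*(\mathcal D)+\frac{\theta\operatorname{Var}_{\mathcal D}(u)}{1+\theta\mu^*(\mathcal D)}.$$

For $\theta<0$, the same iteration gives the reverse inequality.

It remains to show that the variance is positive. If $u=c$ almost everywhere, then (3) gives $(1-\bar q(x))(x-c)=0$ almost everywhere. As $\mathcal D$ is continuous, $\bar q=1$ almost everywhere, contradicting termination. ∎

*Proof of Theorem 1.* Sufficiency was shown in Section 2.1. For necessity in (a), positive gain at $\mathcal D$ forces $\mu<1/2$ and, by Lemma 2, $\mu^*\ge1/2$. Lemma 3 with a small $\theta>0$ yields a distribution with $\mu<1/2<\mu^*$. For (b), suppose that $\mu>1/2\ge\mu^*$. A small $\theta<0$ yields a distribution with $\mu>1/2>\mu^*$. There $\mathrm{acc}^D\to1$ and, by Lemma 2, $\mathrm{acc}^F\to0$. ∎

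Lemma 3(a), with $g(y)=y$ and a small $\theta<0$, gives a further fact that holds for every model:

$$\text{If some }\mathcal D\in\mathfrak D^C\text{ has }\mu=\tfrac12<\mu^*,\text{ then }M\text{ satisfies positive gain with respect to }\mathfrak D^C.\tag{4}$$

## 4. Diffuse Delegation Models

For diffuse models we can decide every continuous distribution, including those with $\mu=1/2$. A model is diffuse at every $\mathcal D$ if $\varphi$ is bounded between two positive constants, and in particular if $\varphi$ is continuous and positive. No assumption is made on $q$, so a constant fraction of the votes may be lost.

**Theorem 2 (Diffuse Delegation Models).** *Let $\mathcal D\in\mathfrak D^C$ and let $M$ be diffuse at $\mathcal D$. Then $M$ does no harm at $\mathcal D$ if and only if (C) holds. It has positive gain at $\mathcal D$ if and only if $\mu<1/2<\mu^*$.*

*If $M$ is diffuse and does no harm at every $\mathcal D\in\mathfrak D^C$, then it satisfies positive gain with respect to $\mathfrak D^C$ unless it is idle at every $\mathcal D\in\mathfrak D^C$.*

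The proof uses two lemmas, both under the hypotheses of the first paragraph of the theorem. Let $\mathcal E$ be the event that every voter with $Z(p_i)>0$ puts positive weight on some other voter. For almost every $x$ with $Z(x)>0$, the function $k(x,\cdot)$ is positive on a set of mass at least $1/\kappa$. Hence $\mathbb P[\mathcal E^c]\le n(1-1/\kappa)^{n-1}$. On $\mathcal E$, the direct voters are those whose coins show tails.

**Lemma 4.** *There is a constant $C$ with $\mathbb E(X^F-n\mu^*)^2\le Cn$ for all $n$.*

*Proof.* Let $h(x)=\mathbb P[\tau=\infty\mid\xi_0=x]$ and $T=\{x:h(x)=1\}$. Since $h=\bar q\,Kh$, each $x\in T$ has $\bar q(x)=1$, and $k(x,\cdot)$ vanishes almost everywhere outside $T$. On $\mathcal E$, therefore, every vote that reaches a voter with competence in $T$ is almost surely lost.

Modify the model by setting $q=0$ on $T$, and replace the ballots of voters in $T$ by $0$. Under the natural coupling, the modified tally $X'$ equals $X^F$ on $\mathcal E$. Let $\tau'$ and $h'$ refer to the modified chain. Then $h'<1$ everywhere, since $h'\le h$ and $h'=0$ on $T$.

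By Lévy's zero–one law, $h'(\xi_t)\to1$ almost surely on $\{\tau'=\infty\}$. For $t\ge1$, the law of $\xi_t$ on $\{\tau'\ge t\}$ is at most $\kappa\mathcal D$. So, for every $\varepsilon>0$,

$$\mathbb P[\tau'=\infty]\le\kappa\,\mathcal D\{h'>1-\varepsilon\}.$$

Letting $\varepsilon\to0$ shows that the modified model is terminating. For almost every $x$, we also have

$$\mathbb P[\tau'\ge t+1\mid\xi_0=x]\le\kappa\,\mathbb P[\tau'\ge t],$$

and the right side is at most $1/2$ for some fixed $t$. By the Markov property, $\tau'$ has geometric tails.

Lemma 1 now applies with $t=\infty$ and $\Delta_n=O(1/n)$. The mean ballot at the end of the modified chain is $\mathbb E[\xi_{\tau'};\xi_{\tau'}\notin T]=\mu^*$. The derivation of (2) therefore gives $\mathbb E(X'-n\mu^*)^2=O(n)$. The event $\mathcal E^c$ contributes at most $n^2\,\mathbb P[\mathcal E^c]=o(1)$. ∎

**Lemma 5.** *Suppose that $\mu^*=1/2$. Then $\mathrm{acc}^F\not\to1$. If also $\mu\ge1/2$ and $M$ is not idle at $\mathcal D$, then do no harm fails at $\mathcal D$.*

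*Proof.* Let $\rho=\mathbb P[\tau=1]$.

Suppose first that $\rho=0$. Then $\bar q(x)k(x,y)(1-\bar q(y))=0$ almost everywhere, so $\mu^*=\int x(1-\bar q(x))\,\mathcal D(dx)$. On $\mathcal E$, almost surely nobody delegates to a direct voter. Thus $X^F$ equals the number of voters with tails and a correct ballot, which is $\mathrm{Bin}(n,1/2)$. Hence $\mathbb E\,\mathrm{acc}^F\to1/2$. If $M$ is not idle, then $\mu>\mu^*$, so the expected gain tends to $-1/2$.

Assume from now on that $\rho>0$.

*Revealing all but the last delegations.* Let $S$ be the set of direct voters and $R$ the set of voters who delegate to a member of $S$. Let $\mathcal F$ be generated by the competencies, $S$, $R$, and the delegations of voters outside $R$. Given $\mathcal F$, the delegates $J_i$ of the voters $i\in R$ are independent, with laws $\pi_i(j)\propto\varphi(p_i,p_j)$ on $S$. For $j\in S$,

$$w_j=1+\sum_{i\in R}s_i\mathbb 1\{J_i=j\},$$

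where $s_i\ge1$ is the number of votes that pass through $i$ and is $\mathcal F$-measurable. Let $m_i$ and $v_i$ be the conditional mean and variance of $p_{J_i}$.

Condition on $p_1=x$, where $\bar q(x)>0$ and $K(1-\bar q)(x)>0$. By the law of large numbers, $\mathbb P[1\in R\mid p_1=x]\to\bar q(x)K(1-\bar q)(x)$. On $\{1\in R\}$, the variance $v_1$ converges to that of the distribution proportional to $k(x,y)(1-\bar q(y))\mathcal D(dy)$. This limit is positive because $\mathcal D$ is continuous. Such $x$ have positive mass because $\rho>0$. By symmetry and Fatou's lemma,

$$\liminf_n\ \mathbb E\Big[\frac1n\sum_{i\in R}v_i\Big]>0.$$

The quantity in brackets is at most $1$. So there is $c>0$ with $\mathbb P[\sum v_i\ge cn]\ge c$ for all large $n$.

By Lemma 4, Markov's inequality, and (1), there are constants $L,\eta>0$ and an event $\mathcal G\in\mathcal F$ of probability at least $c/2$ on which

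$$\sum_{i\in R}v_i\ge cn,\qquad \mathbb E[(X^F-n/2)^2\mid\mathcal F]\le Ln,\qquad \mathrm{acc}^D\ge\eta.$$

If $\mu<1/2$, omit the last condition and take $\eta=1$.

*Changing the measure.* Work conditionally on $\mathcal F$, within $\mathcal G$. Let $\theta=\ell/\sqrt n$ for a constant $\ell$ chosen below, and take $n$ so large that $\theta\le1/2$. Under $\mathbb P'$, draw the $J_i$ independently from

$$\pi_i'(j)=\pi_i(j)\big(1-\theta(p_j-m_i)\big)\le\tfrac32\pi_i(j).$$

This lowers the mean of $p_{J_i}$ by $\theta v_i$, so $\mathbb E'X^F\le n/2+(\sqrt L-c\ell)\sqrt n$. Next,

$$\operatorname{Var}X^F=\sum_{i\in R}s_i^2\operatorname{Var}(p_{J_i})+\sum_{j\in S}p_j(1-p_j)\,\mathbb Ew_j^2,$$

and the same identity holds under $\mathbb P'$. Each term of the first sum grows by a factor of at most $3/2$. Each term of the second grows by a factor of at most $9/4$, because $w_j^2$ is a nonnegative combination of indicators that each involve at most two of the $J_i$. Thus $\operatorname{Var}'X^F\le3Ln$.

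For a large enough constant $\ell$, Chebyshev's inequality gives

$$\mathbb E'\mathrm{acc}^F=\mathbb P'[X^F>n/2]\le\frac{3L}{(c\ell-\sqrt L)^2}\le\frac\eta4 .$$

Hence $\mathbb P'[\mathrm{acc}^F\le\eta/2]\ge1/2$. The likelihood ratio $d\mathbb P'/d\mathbb P$ has second moment $\prod_i(1+\theta^2v_i)\le e^{\ell^2}$. By the Cauchy–Schwarz inequality, $\mathbb P[\mathrm{acc}^F\le\eta/2\mid\mathcal F]\ge e^{-\ell^2}/4$ on $\mathcal G$.

So, for all large $n$, with probability at least $ce^{-\ell^2}/8$ both $\mathcal G$ occurs and $\mathrm{acc}^F\le\eta/2$. If $\mu\ge1/2$, the gain on this event is at most $-\eta/2$. ∎

*Proof of Theorem 2.* Sufficiency was shown in Section 2.1. If (C) fails, then $\mu\ge1/2\ge\mu^*$ and $M$ is not idle. When $\mu^*<1/2$, Lemma 4 gives $\mathrm{acc}^F\to0$, and do no harm fails by (1). When $\mu^*=1/2$, it fails by Lemma 5. Positive gain requires $\mathrm{acc}^D\to0$ and $\mathrm{acc}^F\to1$. These force $\mu<1/2$ and, by Lemmas 4 and 5, $\mu^*>1/2$.

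For the last statement, suppose that $M$ is not idle at some continuous $\mathcal D$. Mix a small multiple of $\mathcal D$ with a uniform distribution on an interval chosen so that the mixture has mean $1/2$. The model is not idle at the mixture, so (C) gives $\mu^*>1/2$ there. Now apply (4). ∎

Diffuseness cannot be dropped from Theorem 2. The Appendix gives a model with $q\equiv1/4$ and $\varphi\in\{0,1\}$ that does no harm at a continuous distribution with $\mu=5/8$ and $\mu^*=1/2$.

## 5. Monotone Delegation Models

We now consider voters who delegate less often as their own competence rises, and who weakly prefer more competent delegates. Formally, $M$ is *monotone* if

- (M1) $q$ is nonincreasing;
- (M2) $\varphi(x,\cdot)$ is nondecreasing for every $x$;
- (M3) if $x<x'<y$ and $\varphi(x',y)>0$, then $\varphi(x,y)>0$.

Condition (M3) says that a superior who is acceptable to one voter is also acceptable to less competent voters. It holds whenever $\varphi(x,y)>0$ for all $y>x$. It also holds for the margin rule $\varphi(x,y)=\mathbb 1\{y>x+\alpha\}$.

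A *bottleneck* is a point $b\in(1/2,1)$ such that $q=1$ on $[0,b)$ and every $x<b$ has $\varphi(x,y)>0$ for some $y<b$.

A *blind window* is an interval $(a,b)\subseteq(0,1)$ containing $1/2$ such that $q$ is constant on $(a,b)$ with a value in $(0,1)$, and the set

$$B=\{x\in(a,b):\ \varphi(x,\cdot)\text{ is a positive constant on }(a,b)\}$$

is uncountable on each side of $1/2$. By (M2), $B$ is a Borel set. (If "continuous" is taken to mean "having a density," replace "uncountable" by "of positive Lebesgue measure." All our results then hold with the same proofs.)

**Theorem 3 (Monotone Delegation Models).** *A monotone model satisfies do no harm with respect to $\mathfrak D^C$ if and only if it has neither a bottleneck nor a blind window. In that case, it satisfies positive gain with respect to $\mathfrak D^C$ if and only if $q(x)\varphi(x,y)>0$ for some $x,y\in(0,1)$.*

There is no bottleneck if $q(1/2)<1$. There is no blind window if $q$ is strictly decreasing, if each $\varphi(x,\cdot)$ is strictly increasing, or if $\varphi(x,y)=0$ for $y<x$. Theorem 3 therefore contains Theorems 1–3 of Berinsky et al., and covers decreasing $q$ combined with increasing $\varphi$. It also shows that their Theorem 3 fails for constant $\varphi$, so "increasing" there cannot be weakened to "nondecreasing."

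*Proof.* We first show that each obstruction causes harm.

*A blind window causes harm.* Every uncountable Borel set carries a continuous distribution. Mixing one from each side of $1/2$ gives a continuous $\mathcal D$ on $B$ with $\mu=1/2$. At this $\mathcal D$, we have $k=1$ almost everywhere, and $\bar q$ is almost everywhere a constant in $(0,1)$. So $M$ is diffuse and not idle, and $\xi_\tau\sim\mathcal D$. Criterion (C) fails, and Theorem 2 applies.

*A bottleneck causes harm.* Using (M2), choose $1/2<y_1<x_1<y_2<x_2<\dots<b$ with $\varphi(x_j,y_{j+1})>0$ for all $j$. Let $\mathcal D$ spread mass $2^{-j}$ uniformly on $I_j=[y_j,x_j]$. By (M2) and (M3), all voters in $I_1\cup\dots\cup I_j$ put positive weight on all voters in $I_{j+1}$.

For $n=2^j$, the probability that exactly one voter lies in $I_{j+1}$ and all others lie lower is $\frac12(1-1/n)^{n-1}$, which tends to $1/(2e)$. On this event all the other voters delegate, so $\mathrm{acc}^F\le b<1$. But $\mu>1/2$, so $\mathrm{acc}^D\to1$.

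*Without the obstructions there is no harm.* Let $\mathcal D\in\mathfrak D^C$ have $\mu\ge1/2$, the other case being immediate. Let $a<b$ be the endpoints of its support, so $b>1/2$.

Suppose that $x<x'<b$ and $Z(x')>0$. By (M2), $\varphi(x',y)>0$ for all $y$ near $b$, and (M3) then gives $Z(x)>0$. With (M1), this shows that $\bar q$ is nonincreasing on $[0,b)$. Put $Q=\int\bar q\,d\mathcal D$. We use the elementary fact that two nondecreasing functions of a random variable have nonnegative covariance, and that this covariance is positive unless one of them is almost surely constant.

*Case 1: $Q<1$.* The covariance inequality gives $K\bar q\le Q$, so $\mathbb P[\tau\ge t]\le Q^t$. Let $\lambda=\sum_{t\ge0}\mathbb P[\xi_t\in\cdot\,,\ \tau>t]$ be the occupation measure of the states from which the chain jumps. Then $\xi_\tau$ has $\mathcal D$-density

$$f=(1-\bar q)\,g,\qquad\text{where}\quad g(y)=1+\int k(x,y)\,\lambda(dx).$$

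Both factors are nonnegative and nondecreasing on $[0,b)$. Hence $\mu^*-\mu=\operatorname{Cov}_{\mathcal D}(f(y),y)\ge0$. So (C) holds unless $\mu^*=\mu=1/2$ and $Q>0$.

In that remaining case $f=1$ almost everywhere, that is, $1-\bar q=1/g$. The left side is nondecreasing and the right side is nonincreasing, so both are constant almost everywhere. Thus $\bar q=Q$ almost everywhere, and $\lambda\ge Q\mathcal D$. Also,

$$0=\operatorname{Cov}_{\mathcal D}(g(y),y)=\int\operatorname{Cov}_{\mathcal D}(k(x,y),y)\,\lambda(dx),$$

and the integrand is nonnegative. So $k(x,\cdot)$ is almost everywhere constant for $\mathcal D$-almost every $x$.

A monotone function that is $\mathcal D$-almost everywhere constant is constant on $(a,b)$. Therefore $q=Q$ on $(a,b)$ and $\mathcal D(B)=1$. Since $\mathcal D$ is continuous and has mass on both sides of $1/2$, the interval $(a,b)$ is a blind window. This is a contradiction.

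*Case 2: $Q=1$.* Now $\bar q=1$ on $[0,b)$, so $b$ would be a bottleneck if $b<1$. Hence $b=1$ and $q=1$ on $[0,1)$.

Let $H=\{x\in(1/2,1):\varphi(x,x)>0\}$. By (M2) and (M3), any limit in $(1/2,1)$ of a strictly increasing sequence in $H$ would be a bottleneck. So each point of $H$ has an interval immediately to its left that misses $H$. These intervals are disjoint, so $H$ is countable. By (M2), it follows that almost surely every voter above $1/2$ delegates only strictly upward.

Fix $s\in(1/2,1)$. The chain never stops, and by (M2) each jump lands above $s$ with probability at least $\mathcal D((s,1])>0$. Lemma 1, with $t$ arbitrarily large, shows that voter 1's vote reaches a voter above $s$ with probability $1-o(1)$. From there it moves strictly upward, so it is cast by a voter of competence above $s$. Thus $\liminf\mathbb EX^F/n\ge s$ for every $s<1$. Hence $X^F/n\to1$, and there is no harm.

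*Positive gain.* If $q(x)\varphi(x,y)=0$ on $(0,1)^2$, then almost surely nobody delegates and the gain is $0$. Otherwise choose $x,y\in(0,1)$ with $q(x)\varphi(x,y)>0$. By (M2), we may assume that $y>\max(x,1/2)$.

Take $b\in(y,1)$ and a distribution with support $[0,b]$, a positive density, and mean $1/2$. By (M1)–(M3), $\bar q>0$ on $[0,x)$, so $Q>0$. Since $b$ is not a bottleneck, $Q<1$. Case 1 gives $\mu^*>1/2$, and (4) completes the proof. ∎

**Example.** Let $q\equiv1$ and $\varphi(x,y)=\mathbb 1\{y>(1+x)/2\}$. This model is monotone and has neither obstruction, so it satisfies both properties. Yet at the uniform distribution on $[0,1]$ its chain never stops, so $\mu=1/2$ and $\mu^*=0$. Criterion (C) therefore cannot characterize do no harm for all models, even with respect to the whole class $\mathfrak D^C$.

## 6. Hardness for Non-Monotone Models

Theorems 1 and 2 quantify over distributions, whereas Theorem 3 can be checked on the model itself. We show that, unless P = NP, there is no efficient test in general.

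**Theorem 4 (Hardness).** *Fix $p\in(0,1)$. Consider models with $q\equiv p$ in which $\varphi$ takes rational values in $[1,1.01]$ and is constant on the cells of a finite rational grid. Deciding whether such a model satisfies do no harm with respect to $\mathfrak D^C$ is coNP-hard. So is deciding whether it satisfies both do no harm and positive gain.*

*Proof.* These models are diffuse and never idle, so by Theorem 2 the two questions coincide. We reduce from the complement of the NP-complete problem Clique (Karp 1972). Given a graph $G$ on $\{1,\dots,m\}$ and an integer $r\ge3$, set

$$\varepsilon=\frac1{100r^2},\qquad 2\theta=1-\frac2{2r-1}.$$

Split $[0,\varepsilon)$ into equal intervals $I_1,\dots,I_m$. Let $e(x,y)=1$ if $x\in I_i$ and $y\in I_j$ for an edge $ij$ of $G$, and let $e(x,y)=0$ otherwise. Define

$$\varphi(x,y)=1+\varepsilon\theta\,\mathbb 1\{y>1/2\}+\varepsilon\,e(x,y)\in[1,1+\varepsilon].$$

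We will use the bounds

$$\frac{(1+\varepsilon)^3}{(1-\varepsilon)(1-2\varepsilon)}\le1+7\varepsilon,\qquad 1-\frac1{r-1}+7\varepsilon<2\theta<1-\frac1r-7\varepsilon.\tag{5}$$

The bounds on $2\theta$ hold because it differs from both $1-\frac1{r-1}$ and $1-\frac1r$ by more than $1/(2r^2)$.

Fix a continuous $\mathcal D$, and define

$$\Gamma=\int(y-\tfrac12)_+\,\mathcal D(dy),\qquad \Lambda(x)=\int e(x,y)(\tfrac12-y)\,\mathcal D(dy),\qquad \Lambda=\int\Lambda(x)\,\mathcal D(dx).$$

Let $(\zeta_t)$ be the chain with jump operator $K$, started from $\mathcal D$ and never stopped. Then $\mu^*=(1-p)\sum_{t\ge0}p^t\,\mathbb E\zeta_t$. The $\mathcal D$-density $f_t$ of $\zeta_t$ takes values in $[(1+\varepsilon)^{-1},1+\varepsilon]$, and

$$\mathbb E\zeta_{t+1}-\tfrac12=\int\frac{f_t(x)}{Z(x)}\Big(\mu-\tfrac12+\varepsilon\theta\Gamma-\varepsilon\Lambda(x)\Big)\mathcal D(dx).$$

Here $(1+\varepsilon)^{-2}\le f_t/Z\le1+\varepsilon$. We obtain two implications:

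1. If $\mu\ge1/2$ and $\theta\Gamma>(1+\varepsilon)^3\Lambda$, then $\mu^*>1/2$.
2. If $\mu=1/2$ and $(1+\varepsilon)^3\theta\Gamma<\Lambda$, then $\mu^*<1/2$.

*Suppose that $G$ has no $r$-clique.* The theorem of Motzkin and Straus (1965) states that its adjacency matrix $A$ then satisfies

$$z^{\top}Az\le\Big(1-\frac1{r-1}\Big)\Big(\sum_iz_i\Big)^2\qquad\text{for all }z\ge0.$$

With $\alpha=\mathcal D([0,\varepsilon))$, this gives $\Lambda\le\frac12\alpha^2(1-\frac1{r-1})$. If $\mu\ge1/2$, then $\Gamma>0$ and $\alpha(\frac12-\varepsilon)\le\Gamma\le\frac{1-\alpha}2$. Hence $\alpha\le\frac{2\Gamma}{1-2\varepsilon}$ and $\alpha\le\frac1{2(1-\varepsilon)}$, so

$$\Lambda\le\frac{\Gamma}{2(1-\varepsilon)(1-2\varepsilon)}\Big(1-\frac1{r-1}\Big).$$

By (5), the first implication applies. Criterion (C) thus holds at every continuous distribution.

*Suppose that $G$ has an $r$-clique.* For each vertex $i$ of the clique, let $\mathcal D$ spread mass $1/(2r)$ uniformly on $I_i$, and the same mass uniformly on its reflection $1-I_i$. Then

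$$\mu=\tfrac12,\qquad \Gamma\le\tfrac14,\qquad \Lambda\ge\tfrac18\big(1-\tfrac1r\big)(1-2\varepsilon).$$

By (5), the second implication applies, so do no harm fails by Theorem 2. ∎

## 7. Discussion

The characterization problem is now solved for monotone models and for diffuse models, and so for every model analyzed by Berinsky et al. It is not solved for all models. Three gaps remain.

First, for terminating models that are neither diffuse nor monotone, we do not decide do no harm at distributions with $\mu=\mu^*=1/2$. Theorem 1 and Lemma 2 show that this is the only undecided case for do no harm with respect to $\mathfrak D^C$.

Second, if such a model is also non-terminating, we prove only that (C) is sufficient. The example in Section 5 shows that a full answer must account for what happens to votes along which the chain never stops.

Third, we assume that each $\varphi(x,\cdot)$ is bounded. Without this assumption $Z(x)$ may be infinite, and the chain need not exist.

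## Appendix. Theorem 2 Requires Diffuseness

For $j\ge1$, choose disjoint Borel sets $A_j\subseteq[3/4,1]$, symmetric about $7/8$, and disjoint Borel sets $B_j\subseteq[0,1/4]$, symmetric about $1/8$, all of positive Lebesgue measure. Let $q\equiv1/4$, and let $\varphi$ be the indicator of $\bigcup_jA_j\times B_j$.

Let $\mathcal D$ spread mass $a_j\propto j^{-2}$ uniformly on $A_j$ and mass $b_j\propto j^{-10}$ uniformly on $B_j$, with $\sum a_j=2/3$ and $\sum b_j=1/3$. Then $\mu=5/8$, $\mu^*=1/2$, and $M$ is not idle, so (C) fails. We show that nevertheless $\mathrm{acc}^F\to1$.

Condition on the set containing each voter's competence, on the coins, and on the delegation graph. The ballots are then independent, with means $7/8$ or $1/8$. So $X^F$ has conditional variance at most $\sum w_i^2$ and conditional mean

$$\tfrac n8+\tfrac34(N_0+N_1).$$

Here $N_0\sim\mathrm{Bin}(n,1/2)$ counts the voters in $\bigcup A_j$ with tails, and $N_1$ counts those with heads who find no acceptable delegate.

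The expected number of voters in $\bigcup_{j>n^{0.12}}B_j$ is $O(n^{-0.08})$, while $\sum_{j>n^{0.12}}a_j=\Theta(n^{-0.12})$. Hence, with probability $1-o(1)$, we have $N_1=\Omega(n^{0.88})$, and the conditional mean is $n/2+\Omega(n^{0.88})$.

Two given voters in $A_j$ choose the same delegate with probability at most $\mathbb E[\mathbb 1\{N>0\}/N]$, where $N\sim\mathrm{Bin}(n-2,b_j)$. This is at most $\min\{1,\,2/((n-1)b_j)\}$. Therefore

$$\mathbb E\sum_iw_i^2=O\Big(n+n^2\sum_jj^{-4}\min\{1,\,j^{10}/n\}\Big)=O(n^{1.7}).$$

Since $1.7<2\cdot0.88$, the inequalities of Markov and Chebyshev give $\mathbb P[X^F>n/2]\to1$. ∎
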